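# Positive entropy and stability for ergodic measures with several zero Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved that a $C^1$-generic homoclinic class with saddles of indices $i$ and $i+k$, and no domination in between, carries a fully supported ergodic measure with $k$ zero exponents. Their measure has zero entropy. For $k\ge2$ and under the same hypotheses, we construct one with positive entropy. We also show that a $C^1$-small perturbation produces a compact set of positive entropy with bounded $k$-dimensional center derivative, and that such a set persists under $C^{1+\alpha}$ perturbations. Finally, we answer a question of Wang and Zhang on Jacobians along the finest dominated splitting.

## 1. Introduction

Let $M$ be a closed Riemannian manifold of dimension $d$. The Lyapunov exponents of an ergodic measure are written $\chi_1\le\dots\le\chi_d$. The index of a hyperbolic set is its stable dimension, and the index of a dominated splitting $E\oplus F$ is $\dim E$. "Generic" means belonging to a residual subset of $\mathrm{Diff}^1(M)$.

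For $i\ge1$ and $k\ge2$, consider the following condition on a homoclinic class $H$.

> $(*)$ $H$ contains periodic orbits of indices $i$ and $i+k$, and has no dominated splitting of index $j$ for $i<j<i+k$.

### Previous results

Wang and Zhang [WZ, Theorem A] proved that, generically, $(*)$ yields an ergodic measure with support $H$ and $\chi_{i+1}=\dots=\chi_{i+k}=0$. Their Theorem B treats a dominated splitting $E\oplus F\oplus G$ with $F$ indecomposable. It gives zero exponents along $F$ when $H$ contains a saddle of index $\dim E$ and a saddle contracting volume along $F$.

These measures come from the method of [GIKN], which always gives zero entropy [KL]. Díaz, Gelfert, Wang and Yang [DGWY] recently realized every interior vector of the periodic Lyapunov spectrum of a generic class by a fully supported ergodic measure. Their measures also have zero entropy, and an interior vector has at most one zero entry.

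For *one* zero exponent, robust existence with positive entropy is due to Bochi, Bonatti and Díaz [BBD2]. Bonatti, Díaz and Kwietniak [BDK] obtained positive entropy together with full support for a class of robustly transitive systems with one-dimensional center.

For *several* zero exponents, robust results with positive entropy are known for iterated function systems [BBD1] and for Hölder linear cocycles over shifts [NRR]. Question 1 of [WZ], taken from [BBD1], asks for an open set of *diffeomorphisms* having ergodic measures with several zero exponents.

### New results

**Theorem 1.** For generic $f$, every homoclinic class $H$ satisfying $(*)$ carries an ergodic measure $\nu$ with
$$\operatorname{supp}\nu=H,\qquad h(\nu)>0,\qquad \chi_i(\nu)<0=\chi_{i+1}(\nu)=\dots=\chi_{i+k}(\nu)<\chi_{i+k+1}(\nu).$$

**Theorem 2.** Let $f$ be generic, and let the homoclinic class of a periodic orbit $P$ of index $i$ satisfy $(*)$. Every $C^1$-neighborhood of $f$ contains a $C^\infty$ diffeomorphism $g_0$ with the following property. For each $\alpha\in(0,1]$, every $g$ sufficiently $C^{1+\alpha}$-close to $g_0$ has a compact invariant set $K$ such that:

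1. $h_{\rm top}(g|_K)>0$;
2. $K$ has a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ with $\dim E^s=i$ and $\dim E^c=k$, and
$$\sup_{x\in K,\ n\in\mathbb Z}\|Dg^n|_{E^c(x)}\|<\infty;$$
3. $K$ lies in the chain recurrence class of the continuation $P_g$.

Moreover, every closed manifold of dimension $d>i+k$ admits a $C^\infty$ diffeomorphism $g_0$ for which 1 and 2 hold in this stable sense.

So, for every $r>1$ and $d\ge4$, there is a nonempty $C^r$-open set of diffeomorphisms of $M$ having ergodic measures with positive entropy and $d-2$ zero exponents. By Ruelle's inequality, $d-2$ is the maximum compatible with positive entropy. This answers Question 1 of [WZ] in every $C^r$ topology with $r>1$. Theorem 2 asserts neither $C^1$-openness nor full support.

**Theorem 3.** Let $f$ be generic and let $F$ be a bundle of the finest dominated splitting of a homoclinic class $H$. Suppose one periodic orbit of $H$ expands volume along $F$ and another contracts it. Then some ergodic measure with support $H$ has all its exponents along $F$ equal to zero.

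This removes the index assumption from [WZ, Theorem B]. It also answers Question 4 of [WZ]. Indeed, a periodic orbit that expands volume along one bundle does so along all stronger bundles, and symmetrically for contraction.

### Method

The main step for Theorem 1 is Proposition 5.2. It replaces a horseshoe whose center exponents have sum $S>0$ by one with arbitrarily small center exponents, at an entropy cost $O(S)$. We select exponentially many orbit segments with almost the same center coordinate, and close them all through one heterodimensional cycle by a single perturbation.

Affine cycles come from [BDPR, ABCDW], and permuting eigendirections from [BDP]. The limit argument is a weak-$*$ variant of [GIKN]. The covering argument for Theorem 2 follows the idea of [BBD1, NRR]. Here we apply it in the affine group, to control position and derivative together.

## 2. Tools

Perturbations are $C^1$ unless stated otherwise. A *horseshoe* is an infinite, transitive, totally disconnected, locally maximal hyperbolic set. Two hyperbolic sets form a *cycle* if the unstable set of each meets the stable set of the other. We write $\delta_O$ for the invariant probability on a periodic orbit $O$, and
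$$S(\mu)=\chi_{i+1}(\mu)+\dots+\chi_{i+k}(\mu),\qquad S(O)=S(\delta_O).$$

### Generic properties

A generic $f$ has the following properties. For (G1)–(G3) see [BC, ABCDW] and the lists in [WZ, §2] and [DGWY, §2].

**(G1)** Periodic orbits are hyperbolic, and homoclinic classes are chain recurrence classes. Periodic orbits of equal index in one class are homoclinically related.

**(G2)** If periodic orbits $P,Q$ lie in one class, then $P_g,Q_g$ lie in one chain recurrence class for all $g$ near $f$. If their indices differ, they form a cycle for some $g$ arbitrarily near $f$.

**(G3)** Let $O$ be a periodic orbit in a nontrivial class $H$. It is homoclinically related to an orbit with simple spectrum. It is also homoclinically related to orbits $O'$ that are arbitrarily dense in $H$, with $\delta_{O'}$ arbitrarily close to $\delta_O$. If $O$ has simple spectrum, $O'$ can be taken with simple spectrum and with exponents arbitrarily close to those of $O$.

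**(G4)** The closure of the set of periodic measures in a homoclinic class is convex [ABC, Theorem 3.10].

Countably many continuations $g\mapsto P_g$ represent all hyperbolic periodic orbits of all diffeomorphisms. Since the boundary of an open set is nowhere dense, we also have:

**(B)** Fix countably many open properties of pairs $(g,P_g)$. If $f$ is generic and one of them holds for diffeomorphisms $g$ arbitrarily near $f$, then it holds for $f$.

### Perturbation results

**(F)** (Franks' lemma.) At finitely many points one can slightly change the derivative, keeping the images of the points, and make the map locally affine in given charts. The support is arbitrarily small. The size of the perturbation tends to zero with the change of derivative.

**(BB)** ([BB, Theorem 2 and its refinements in §4].) Let $H$ be a nontrivial homoclinic class of $f$ with no domination of index $j$ for $i<j<i+k$. Here any $i\ge0$ and $k\ge1$ are allowed. Given $\varepsilon>0$, let $O\subset H$ be a sufficiently dense hyperbolic periodic orbit, and let $g$ be sufficiently near $f$.

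Suppose that $\xi_1\le\dots\le\xi_k$, that $\xi_j$ has the sign of $\chi_{i+j}(O_g)$, and that
$$\sum_{j\le l}\xi_j\ge\sum_{j\le l}\chi_{i+j}(O_g)\quad(1\le l\le k),$$
with equality for $l=k$. Then a path of hyperbolic cocycles over $O_g$, starting at $Dg$ and staying $\varepsilon$-close to it, changes these exponents to the $\xi_j$. The other exponents are unchanged.

**(Go)** ([Go].) The endpoint of any $\varepsilon$-short path of hyperbolic cocycles starting at the derivative along a periodic orbit is realized by a perturbation whose size tends to zero with $\varepsilon$. The perturbation preserves the orbit and is supported arbitrarily near it. It preserves any finitely many prescribed heteroclinic connections, and transverse ones remain transverse.

**(ACW)** ([ACW, Theorem B].) Let $\Lambda$ be a horseshoe. An arbitrarily small perturbation, supported arbitrarily near $\Lambda$, has a horseshoe $\Lambda_1$ arbitrarily Hausdorff-close to $\Lambda$, with arbitrarily small loss of entropy, and with the following property. In a chart on a neighborhood of $\Lambda_1$, the map is locally affine with one constant diagonal linear part.

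We also use two standard facts about transitive subshifts of finite type, and hence about horseshoes.

**(S1)** An ergodic measure $\mu$ of positive entropy on a horseshoe is approximated by subhorseshoes. Their entropies tend to $h(\mu)$, and all their invariant measures tend to $\mu$.

**(S2)** Let $p$ be a periodic point of a horseshoe of entropy $h$, and fix small local invariant manifolds of $p$. Along multiples $T$ of its period, the horseshoe has $e^{Th+o(T)}$ points in $W^u_{\rm loc}(p)\cap g^{-T}W^s_{\rm loc}(p)$.

**Lemma 2.1.** Let $X,Y$ be disjoint sets forming a cycle for $g$, each a horseshoe or a hyperbolic periodic orbit. Let $g'$ be near $g$, and let $O\subset X_{g'}$ and $O'\subset Y_{g'}$ be periodic orbits. Then a perturbation of $g'$, supported outside a fixed neighborhood of $X\cup Y$, creates a cycle between $O$ and $O'$. Its size tends to zero as $g'\to g$, uniformly in $O$ and $O'$.

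*Proof.* Take $z\in W^u(X)\cap W^s(Y)$ and a heteroclinic orbit in the opposite direction. Choose a small ball around $z$ whose closure avoids $X\cup Y$ and all other points of these two orbits.

The set $W^u(O)\cap X_{g'}$ is dense in $X_{g'}$, and local invariant manifolds vary continuously. So $W^u(O)$ contains a point $z^-$ near $z$ whose negative iterates avoid the ball. Similarly, $W^s(O')$ contains a point $z^+$ near $z$ whose positive iterates avoid it.

Postcompose $g'$ with a small diffeomorphism supported in the ball and sending $z^-$ to $z^+$. Treat the other connection in the same way. ∎

## 3. Affine cycles

Write $z=(z^s,z^c,z^u)\in\mathbb R^i\times\mathbb R^k\times\mathbb R^{d-i-k}$. An affine map is *split* if it is a product of affine maps of the three factors. A *box* is a product of three closed balls, for some norms on the factors. On the product we use the maximum norm.

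A hyperbolic periodic point $p$ of index $i$ or $i+k$ is *linear* if the following holds. In a chart centered at $p$, some iterate $g^{\ell_p}$ is a split linear map $L_p$ near $0$, and the moduli of its eigenvalues increase strictly from block to block. The point is *scalar* if, in addition, $L_p^c$ is a positive multiple of the identity.

At a linear point we use a box on which $g^{\ell_p}=L_p$, for norms in which each block contracts or expands. We will use the following observation.

**Linear passages.** If $z$ and $L_p^nz$ are in the box, so are all the intermediate points $L_p^jz$. Hence $g^{n\ell_p}z=L_p^nz$. As $n\to\infty$, each point of this orbit segment is $o(1)$-close either to the forward orbit of the stable component of $z$, or to the backward orbit of the unstable component of $L_p^nz$.

**Lemma 3.1.** Let $f$ be generic and let $H$ satisfy $(*)$. Let $O\subset H$ have simple spectrum and index $i$ or $i+k$, and let $\varepsilon>0$. There is an orbit $O'$ homoclinically related to $O$, with $\delta_{O'}$ and $S(O')$ arbitrarily close to $\delta_O$ and $S(O)$, having the following property.

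For all $g$ near $f$, an $\varepsilon$-short hyperbolic path joins $Dg|_{O'_g}$ to a cocycle with the same value of $S$, for which a power of the return matrix has the form required at a scalar point.

*Proof.* Choose $O'$ by (G3), and use (BB) to replace its $k$ center exponents by their mean. The mean lies strictly between $\chi_i$ and $\chi_{i+k+1}$. The center return matrix is now a positive multiple of a matrix with spectrum on the unit circle.

Any such real matrix is a limit of matrices of finite order. Indeed, decompose it into companion blocks. In each block, move the roots of the characteristic polynomial slightly, to distinct roots of unity forming a conjugation-invariant set. An arbitrarily short extension of the path therefore finishes the proof. ∎

Let $p,q$ be linear points of indices $i,i+k$. An *affine cycle* consists of two transitions.

- Near a point $a=(0,a^c,a^u)$ of the box of $p$, an iterate $g^t$ is a split affine map $\Theta$. It sends $a$ to a point $b=(b^s,b^c,0)$ of the box of $q$.
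- Near a point $a'=(0,0,a'^u)$ of the box of $q$, an iterate $g^{t'}$ is a split affine map $\Theta'$. It sends $a'$ to a point $b'=(b'^s,0,0)$ of the box of $p$.

All four points are interior to the boxes. Let $\Phi,\Phi'$ be the center linear parts, so that
$$\Theta^c(c)=b^c+\Phi(c-a^c),\qquad \Theta'^c(c)=\Phi'c.$$

*Lengthening* the cycle means replacing $(a,\Theta)$ by $(L_p^{-n}a,\,L_q^n\Theta L_p^n)$, and $(a',\Theta')$ by $(L_q^{-n}a',\,L_p^n\Theta'L_q^n)$. It does not change $g$, and it allows us to shrink both boxes.

**Lemma 3.2.** Suppose the orbits of $p,q$ form a cycle and $q$ is scalar. Each of the following can be achieved by an arbitrarily small perturbation, supported arbitrarily near finitely many points of the two heteroclinic orbits.

1. The cycle becomes affine.
2. Given an affine cycle and $U,U'\in GL^+(k,\mathbb R)$, the matrices $\Phi,\Phi'$ are replaced by $U\Phi,\Phi'U'$, with the other data unchanged, and the result is then lengthened.

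*Proof.* (1) By (F), we may assume that the derivative of the transition from $p$ to $q$ factors as $XZY$. Here $Z$ is block diagonal, $X$ is block upper unitriangular, and $Y$ is block lower unitriangular; matrices with such a factorization are dense. After lengthening, the derivative is
$$(L_q^nXL_q^{-n})\,(L_q^nZL_p^n)\,(L_p^{-n}YL_p^n).$$
The outer factors tend to the identity, by the ordering of the eigenvalues. Remove them with (F) at the first and last steps of the transition, and make the transition locally affine. Do the same for the other transition. Finally, shrink the boxes away from the supports and lengthen.

(2) Write $U$ as a product of matrices $U_j$ close to the identity. At the successive points $L_q^jb$, insert local affine maps fixing those points, with linear parts $I\oplus U_j\oplus I$. Since $L_q^c$ commutes with each $U_j$, this has the stated effect after shrinking the boxes and lengthening. For $U'$, use the points $L_q^{-j}a'$. ∎

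### Branches

Let $\Delta=\Delta^s\times\Delta^c\times\Delta^u$ be a box in a chart. A *branch* on $\Delta$, with time $N$, is a split affine map $F$ satisfying two conditions.

- $F^s$ and $(F^u)^{-1}$ are contractions of $\Delta^s$ and $\Delta^u$ into their interiors.
- Its *domain* $R=\Delta^s\times\Delta^c\times(F^u)^{-1}(\Delta^u)$ satisfies $g^N=F$ near $R$, and $g^j(R)\cap\Delta=\varnothing$ for $0<j<N$.

**Changing center maps.** Let $F_w$ be finitely many branches with disjoint domains $R_w$, and let $\phi_w$ be affine maps of $\mathbb R^k$ near the identity. Precompose $g$ with a diffeomorphism supported near $\bigcup R_w$ and equal to $\mathrm{id}\times\phi_w\times\mathrm{id}$ near $R_w$. This replaces $F^c_w$ by $F^c_w\circ\phi_w$. The perturbation tends to zero as the $\phi_w$ tend to the identity.

Fix a generic $f$ and orbits $P,Q$ of indices $i,i+k$ in one class. Let $g$ be close enough to $f$ for (G2) to apply. We call $\Delta$ *attached* if there are orbits $P',Q'$, homoclinically related to $P_g,Q_g$ respectively, such that:

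- $W^u(P')$ contains the graph of a $C^1$ map $\Delta^c\times\Delta^u\to\operatorname{int}\Delta^s$;
- $W^s(Q')$ contains the graph of a $C^1$ map $\Delta^s\times\Delta^c\to\operatorname{int}\Delta^u$;
- both maps have derivative of norm less than $1$.

This is an open condition. A small box centered at the point $a$ of an affine cycle between such orbits $P',Q'$ is attached, with constant graphs.

**Lemma 3.3.** Let $\Delta$ be attached. Let $(F_w)_{w\in W}$ be a finite family of at least two branches with disjoint domains. Suppose each $(F_w^c)^{-1}$ is a contraction of $\Delta^c$ into its interior. Then the branches generate a horseshoe of index $i$, which is a tower over the full shift on $W$. For every generic $g'$ near $g$, its continuation is homoclinically related to $P_{g'}$.

*Proof.* The first assertion is the usual horseshoe construction.

Let $z\in\Delta$ be a periodic point of the horseshoe. Its stable manifold contains $\Delta^s\times\{(z^c,z^u)\}$, which crosses $W^u(P')$ transversely. Its unstable manifold contains $\{(z^s,z^c)\}\times\Delta^u$, which crosses $W^s(Q')$ transversely. By (G2), the continuation of $z$ lies in the chain class of $P_{g'}$ for all $g'$ near $g$. Now apply (G1). ∎

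**Lemma 3.4.** If the class satisfies $(*)$, some $g$ arbitrarily near $f$ has an attached box, centered at $0$ in a smooth chart, with infinitely many branches
$$F_n=(F_n^s,J,F_n^u).$$
Here $J\in O(k)$, the ball $\Delta^c$ is Euclidean, and the domains are pairwise disjoint. The Lipschitz constants of $F_n^s$ and $(F_n^u)^{-1}$ tend to zero. The attaching graphs are constant.

*Proof.* By (G3) and Lemma 3.1, choose orbits $P',Q'$ related to $P,Q$, and create a cycle between them by (G2). Using (Go), (F) and Lemma 2.1, make points $p\in P'$ and $q\in Q'$ scalar, keeping the cycle and the homoclinic relations.

In doing so, rescale one center block slightly, so that the logarithms of the two scalars are rationally related. After taking multiples of $\ell_p$ and $\ell_q$, we have
$$L_p^c=\beta^{-1}I,\qquad L_q^c=\beta I,\qquad 0<\beta<1.$$

Make the cycle affine. Moving $a$ slightly in the center direction gives another heteroclinic point, so we may assume $a^c\ne0$ and $b^c\ne0$.

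Since $k\ge2$, there is $U\in GL^+(k,\mathbb R)$ with $U\Phi a^c=b^c$. There is also $J\in O(k)$ fixing $a^c$, whose determinant has the sign of $\det(\Phi'\Phi)$. Apply Lemma 3.2(2) with this $U$ and with $U'=\Phi'^{-1}J(U\Phi)^{-1}$. In the resulting cycle,
$$\Theta^c\text{ is linear},\qquad \Phi'\Phi=J,\qquad Ja^c=a^c.$$
Lengthening preserves these three properties.

Let $\Delta$ be the box of small radius $\rho$ at $a$, and put $F_n=L_p^n\Theta'L_q^n\Theta$. Its center map is $J$.

Take $z\in R_n=\Delta^s\times\Delta^c\times(F_n^u)^{-1}(\Delta^u)$. Compute the $s$- and $c$-coordinates forward, and the $u$-coordinate backward. This gives
$$\Theta z=b+O(\rho),\qquad L_q^n\Theta z=a'+o(1),\qquad \Theta'L_q^n\Theta z=b'+o(1).$$
It also gives $(F_nz)^s=o(1)$ and $z^u=a^u+o(1)$. In particular $F_nz\in\Delta$. So for small $\rho$ and large $n$, each affine formula is used where it agrees with the corresponding iterate of $g$.

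Let $\Gamma$ be the union of $P'$, $Q'$ and the two heteroclinic orbits. The point $a$ is isolated in this compact set. The intermediate iterates of $z$ lie within $O(\rho)+o(1)$ of $\Gamma\setminus\{a\}$, so they avoid $\Delta$.

Thus $F_n$ is a branch, and its time $t+t'+n(\ell_p+\ell_q)$ is the first return time to $\Delta$ on $R_n$. These times are distinct, so the domains are disjoint. Finally, translate $a$ to the origin. ∎

## 4. A limit lemma

**Lemma 4.1.** Let $H$ be a compact invariant set of $f\in\mathrm{Diff}^1(M)$. Let $\mathcal E$ be a family of ergodic measures on $H$, let $e:\mathcal E\to(0,\infty)$ be a function, and let $C>0$.

Assume that for every $\mu\in\mathcal E$ and every open set $V$ meeting $H$, there is a sequence $\mu^l\in\mathcal E$ such that
$$\mu^l\to(1-\theta)\mu+\theta\kappa,\qquad e(\mu^l)\to0.$$
Here $0<\theta<1$, $\theta\le Ce(\mu)$, and $\kappa$ is a probability with $\kappa(V)>0$.

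Then, from any $\mu_0\in\mathcal E$, one can construct measures $\mu_n\in\mathcal E$ with $e(\mu_{n+1})\le e(\mu_n)/2$ that converge to an ergodic measure $\nu$ satisfying
$$\operatorname{supp}\nu=H,\qquad \chi_j(\mu_n)\to\chi_j(\nu)\quad(1\le j\le d).$$
At each step, $\mu_{n+1}$ may be any sufficiently late term of one of the sequences given by the assumption for $\mu_n$.

*Proof.* Let $(\varphi_j)$ be dense in $C(M,[0,1])$. Let $V_n$ be open sets whose traces on $H$ are nonempty and form a base. Choose $\psi_n\in C(M,[0,1])$ positive exactly on $V_n$. Write $e_n=e(\mu_n)$.

Given $\mu_n$, consider the functions
$$u_{n,j}=\Big|\frac1{N_n}\sum_{m<N_n}\varphi_j\circ f^m-\mu_n(\varphi_j)\Big|\quad(j\le n),$$
$$v_{n,j}=\frac1{N_n}\log\|\wedge^jDf^{N_n}\|\quad(j\le d).$$
They are bounded uniformly in $n$. Choose $N_n>n$ so large that $\mu_n(u_{n,j})<2^{-n}$, and that $\mu_n(v_{n,j})$ is within $2^{-n}$ of the sum of the $j$ largest exponents of $\mu_n$.

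Let $\mathcal F_n$ be the finite set of all $\varphi_m,\psi_m,u_{m,j},v_{m,j}$ with $m\le n$. Apply the assumption to $\mu_n$ and $V_n$. Every sufficiently late term $\mu_{n+1}$ satisfies
$$e_{n+1}\le e_n/2,\qquad \mu_{n+1}(\psi_n)>6Ce_{n+1},$$
$$|\mu_{n+1}(\varphi)-\mu_n(\varphi)|\le3Ce_n\|\varphi\|_\infty\quad(\varphi\in\mathcal F_n).$$
So $\mu_n$ converges to an invariant probability $\nu$ on $H$, and
$$|\nu(\varphi)-\mu_n(\varphi)|\le6Ce_n\|\varphi\|_\infty\quad(\varphi\in\mathcal F_n).\tag{1}$$

Applying (1) at step $n+1$ gives $\nu(\psi_n)>0$. Hence $\nu$ has support $H$.

By (1), $\nu(u_{n,j})\to0$ for each $j$. So the Birkhoff limit of each $\varphi_j$ is constant $\nu$-almost everywhere, and $\nu$ is ergodic.

Finally, since $N_n\to\infty$, the integral $\nu(v_{n,j})$ tends to the sum of the $j$ largest exponents of $\nu$. Together with (1), this gives convergence of the exponents. ∎

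## 5. Proof of Theorem 1

Fix a generic $f$, a class $H$ satisfying $(*)$, and an orbit $P\subset H$ of index $i$.

Entropy need not be upper semicontinuous on $H$, so we keep it visible at a fixed scale. Call a horseshoe of $g$ *$r$-separating* if there are $\eta>0$ and $r'>r$ such that, for its points,
$$0<d(x,y)<\eta\quad\Longrightarrow\quad d(g^nx,g^ny)>r'\ \text{ for some }n\in\mathbb Z.$$
By expansivity, every horseshoe is $r$-separating for some rational $r>0$. The property passes to subhorseshoes. It also passes to nearby continuations, because the conjugacy is close to the identity.

Let $\xi$ be a finite Borel partition of diameter less than $r$. On an $r$-separating horseshoe, distinct points with the same $\xi$-itinerary are $\eta$-separated. So the coding is boundedly finite-to-one, and every invariant measure $\mu$ on the horseshoe satisfies
$$h(\mu,\xi)=h(\mu).\tag{2}$$

An ergodic measure $\mu$ of $g$ is *$r$-admissible* if it is carried by a horseshoe that

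- is $r$-separating,
- is homoclinically related to $P_g$, and
- has a dominated splitting $E^s\oplus E^c\oplus E^u$ of dimensions $i,\ k,\ d-i-k$.

Its center exponents then lie in $(0,S(\mu))$. Put
$$\gamma(\mu)=\min\{-\chi_i(\mu),\ \chi_{i+k+1}(\mu)\}>0.$$

On continuations of such a horseshoe, $S$ is continuous in $(g,\mu)$, since it is the integral of the logarithmic center Jacobian. The function $\gamma$ is lower semicontinuous. Indeed,
$$\chi_i(\mu)=\inf_n\frac1n\int\log\|Dg^n|_{E^s}\|\,d\mu,$$
and there is a similar formula for $-\chi_{i+k+1}$. Entropy is preserved by continuation.

Consequently (B) applies, for rational $r$, to the existence of an $r$-admissible measure in a basic open set, with rational strict upper bounds on $S$ and lower bounds on $h$ and $\gamma$. It also applies to the existence of an admissible measure with $h>CS$, for integers $C$.

**Proposition 5.1.** For every $C>0$ there are a rational $r>0$ and an $r$-admissible measure $\mu$ of $f$ with $h(\mu)>CS(\mu)$.

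*Proof.* Take two branches from Lemma 3.4, with times $N_1,N_2$, and change both center maps to $(1+\varepsilon)J$. Lemma 3.3 gives a horseshoe, which has the required splitting for small $\varepsilon$.

Its entropy is at least $\log2/\max(N_1,N_2)$, independently of $\varepsilon$. Its ergodic measures have $S\le k\log(1+\varepsilon)$. Choose $\varepsilon$ small, pass to a nearby generic diffeomorphism, and apply (B). ∎

**Proposition 5.2.** Let $r$ be rational and let $\mu$ be $r$-admissible for $f$, with $h(\mu)>5kS(\mu)$. Let $Q\subset H$ be a periodic orbit of index $i+k$ with simple spectrum, and put
$$\theta=\frac{S(\mu)}{S(\mu)+|S(Q)|}.$$
Then $f$ has $r$-admissible measures $\mu^l$ such that
$$\mu^l\to(1-\theta)\mu+\theta\delta_Q,\qquad S(\mu^l)\to0,$$
$$\liminf h(\mu^l)\ge(1-\theta)\big(h(\mu)-5kS(\mu)\big),\qquad \liminf\gamma(\mu^l)\ge(1-\theta)\gamma(\mu).$$

*Proof.* By (B), it suffices to obtain these conclusions up to an arbitrarily small error, for one $r$-admissible measure of a diffeomorphism arbitrarily near $f$.

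**Step 1: preparation.** Fix a small $\varepsilon>0$. By (S1), choose a subhorseshoe $\Lambda_0$ of the horseshoe carrying $\mu$, with entropy greater than $h(\mu)-\varepsilon$. We may assume the following for all diffeomorphisms near $f$. Every invariant measure on the continuation of $\Lambda_0$ is $\varepsilon$-close to $\mu$, and the ergodic ones satisfy $|S-S(\mu)|<\varepsilon$ and $\gamma>\gamma(\mu)-\varepsilon$.

Make the following successive perturbations, whose total size is as small as we wish.

1. Choose $Q'$ related to $Q$ by Lemma 3.1. By (G2), create a cycle between $Q'$ and a periodic orbit of $\Lambda_0$.
2. Realize the path of Lemma 3.1 by (Go), keeping the cycle and the homoclinic relation with $Q$.
3. Apply (F) near $Q'$ and (ACW) near $\Lambda_0$. A point $q\in Q'$ becomes scalar, with $L_q^c=\beta I$ and $0<\beta<1$. By local maximality, the affine horseshoe $\Lambda_1$ lies in the continuation of $\Lambda_0$. After ordering the coordinates, its diagonal linear part is $A=A^s\oplus A^c\oplus A^u$.
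4. Choose a periodic point $p\in\Lambda_1$ and translate the chart so that $p=0$. Then $p$ is linear, with $L_p=A^{\ell_p}$. Since the perturbation in item 3 is arbitrarily small, Lemma 2.1 gives a cycle between $p$ and $q$.
5. By Lemma 3.2, make this cycle affine with $\Phi'\Phi$ *cyclic*, meaning that it permutes the $k$ coordinate axes in a single cycle. Cyclic matrices exist with either sign of determinant. Lengthening only multiplies $\Phi'\Phi$ by diagonal matrices, so it preserves this property.

Call the resulting diffeomorphism $g$, and put
$$h_1=h_{\rm top}(g|_{\Lambda_1}),\qquad S_1=\log|\det A^c|,\qquad \sigma_1=k|\log\beta|/\ell_q.$$
We may assume that $h_1>h(\mu)-2\varepsilon$, and that $S_1,\sigma_1,\delta_{Q'}$ are $\varepsilon$-close to $S(\mu),|S(Q)|,\delta_Q$. In particular $h_1>5kS_1$ when $\varepsilon$ is small.

Let $\Gamma$ be the union of $\Lambda_1$, $Q'$ and the two heteroclinic orbits. Every point of these two orbits is isolated in $\Gamma$.

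Mark a point on the heteroclinic orbit from $q$ to $p$. Lengthen the cycle so that it lies strictly between $a'$ and $b'$. Shrink the boxes and the affine neighborhood of $\Lambda_1$ so that, among our affine formulas, only $\Theta'$ involves a small ball around the marked point.

For small $\tau\in\mathbb R^k$, a perturbation $g_\tau$ supported in this ball replaces $\Theta'$ by
$$\Theta'_\tau=\Theta'+(0,\tau,0)$$
on a fixed neighborhood of $a'$. The other affine formulas are unchanged, and $g_\tau\to g$ as $\tau\to0$.

From now on $g$ is fixed and $T\to\infty$ along multiples of $\ell_p$. All constants are independent of $T$.

**Step 2: selecting orbit segments.** Let
$$X_T=\Lambda_1\cap W^u_{\rm loc}(p)\cap g^{-T}W^s_{\rm loc}(p),$$
for small local manifolds inside the box of $p$. Each $w\in X_T$ has the form $(0,w^c,w^u)$, and $g^Tw$ has zero $c$- and $u$-coordinates.

Since $\Lambda_1$ is $r$-separating, distinct points of $X_T$ separate by more than a fixed $r'>r$ at some time. That time lies in $[0,T]$, because at all other times both orbits follow that of $p$ closely.

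Put
$$n=\lfloor\sqrt T\rfloor,\qquad T'=T+2n\ell_p,\qquad \lambda=e^{T'S_1}.$$
Since $A^c$ is diagonal and expanding, $\|(A^c)^j\|\le\lambda$ for $0\le j\le T'$.

The center coordinates of the points of $X_T$ lie in a fixed bounded subset of $\mathbb R^k$. By (S2) and the pigeonhole principle, there are $W\subset X_T$ and $w_0\in W$ with
$$|w^c-w_0^c|\le\lambda^{-5}\quad(w\in W),\qquad \log\#W\ge T(h_1-5kS_1)-o(T).\tag{3}$$

**Step 3: the center matrix.** Let $m$ be the largest integer for which
$$B=\beta^m(A^c)^{T'}\Phi'\Phi$$
satisfies $|\det B|\ge2$. Then
$$2\le|\det B|<2\beta^{-k},\qquad \beta^{-m}=O(\lambda^{1/k}),\qquad m\ell_q=T'S_1/\sigma_1+O(1).\tag{4}$$

The matrix $B$ is cyclic, so $B^k=\pm|\det B|\,I$. Also $\|B^{-1}\|=O(\lambda^{1/k})$. Hence the norm
$$|y|_*=\max_{0\le j<k}|\det B|^{j/k}|B^{-j}y|$$
satisfies
$$|y|\le|y|_*\le O(\lambda)|y|,\qquad |B^{-1}y|_*=|\det B|^{-1/k}|y|_*\le2^{-1/k}|y|_*.\tag{5}$$

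**Step 4: closing all the segments.** For a small fixed $\rho>0$, let
$$\Delta=a+\{y:\ |y^s|\le\rho,\ |y^c|_*\le\lambda^{-2},\ |y^u|\le\rho\}.$$
Choose
$$\tau=(A^c)^{-n\ell_p}w_0^c+(A^c)^{-T'}a^c-\beta^m\Phi'b^c.$$
Then $\tau\to0$. The box $\Delta$ is attached for $g_\tau$, since $L_p$, $L_q$ and $\Theta$ are unchanged.

For $w\in W$ define
$$G_w(z)=g^Tw+A^T(z-w),\qquad F_w=L_p^n\,G_w\,L_p^n\,\Theta'_\tau\,L_q^m\,\Theta.$$
Substitution gives
$$F_w^c(a^c+y)=a^c+By+\zeta_w,\qquad \zeta_w=(A^c)^{T+n\ell_p}(w_0^c-w^c).\tag{6}$$
By (3) and (5), $|\zeta_w|_*=O(\lambda^{-3})$. So for large $T$, the map $(F_w^c)^{-1}$ contracts $\Delta^c$ into its interior.

We now check that the $F_w$ are branches of $g_\tau$. Take $z_0\in R_w=\Delta^s\times\Delta^c\times(F_w^u)^{-1}(\Delta^u)$. Let $z_1,\dots,z_6$ be its successive images under the six factors of $F_w$.

Write $z_0^c=a^c+y$. For $0\le j\le T$,
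$$(A^c)^j(z_4^c-w^c)=(A^c)^j(w_0^c-w^c)+(A^c)^{j-T-n\ell_p}a^c+\beta^m(A^c)^{j+n\ell_p}\Phi'\Phi y.$$
The three terms are $O(\lambda^{-4})$, $o(1)$ and $O(\lambda^{-1})$. By (6), also $z_6^c=a^c+o(1)$.

Compute the $s$-coordinate forward from $z_0$, and the $u$-coordinate backward from $z_6$. Since $m,n\to\infty$, we obtain, uniformly in $w$ and $z_0$,
$$z_1=b+O(\rho)+o(1),\qquad z_2=a'+o(1),\qquad z_3=b'+o(1),$$
$$\max_{0\le j\le T}|A^j(z_4-w)|=o(1),\qquad z_6^s=o(1),\qquad z_0^u=a^u+o(1).\tag{7}$$

So both transitions are used inside their affine domains, and each linear passage has both endpoints in its box. Also, the orbit of $z_4$ follows that of $w$ within $o(1)$ for $T$ steps. Hence $F_w=g_\tau^N$ near $R_w$, where
$$N=t+t'+m\ell_q+T'.$$

The intermediate iterates lie within $O(\rho)+o(1)$ of $\Gamma\setminus\{a\}$, so they avoid $\Delta$ if $\rho$ is small. The linear parts of $F_w^s$ and $(F_w^u)^{-1}$ have norms
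$$O(\|A^s\|^T)\quad\text{and}\quad O(\|(A^u)^{-1}\|^T).\tag{8}$$
With (7), this shows that $F_w$ is a branch.

By Step 2 and (7), orbits starting in $R_w$ and $R_{w'}$, with $w\ne w'$, separate by more than $(r+r')/2$ at some time in $[0,N]$. In particular, the domains are disjoint.

**Step 5: the new measure.** Let $\Lambda'$ be the horseshoe given by Lemma 3.3, and let $\mu'$ be its measure of maximal entropy.

All the branches have the same linear part. The eigenvalues of $B$ have modulus $|\det B|^{1/k}$, which is bounded by (4). With (8), this gives the required dominated splitting.

The tower $\Lambda'$ has $N$ disjoint compact levels. Two distinct, sufficiently close points lie in the same level and have different codes. They therefore separate by more than $(r+r')/2$. So $\Lambda'$ is $r$-separating.

Put $\theta_1=S_1/(S_1+\sigma_1)$. By (4), $T/N\to1-\theta_1$ and $m\ell_q/N\to\theta_1$. By (3), (4) and (8),
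$$h(\mu')=\frac{\log\#W}{N}\ge(1-\theta_1)(h_1-5kS_1)-o(1),$$
$$S(\mu')=\frac{\log|\det B|}{N}\to0,\qquad \gamma(\mu')\ge(1-\theta_1)(\gamma(\mu)-\varepsilon)-o(1).$$

Each return consists of $T$ iterates following an orbit of $\Lambda_1$ within $o(1)$, a linear passage of length $m\ell_q$ by $Q'$, and $o(T)$ other iterates. So every limit of $\mu'$ has the form $(1-\theta_1)\mu''+\theta_1\delta_{Q'}$, where $\mu''$ is an invariant measure on $\Lambda_1$. By Step 1, $\mu''$ is $\varepsilon$-close to $\mu$.

Finally, pass to a generic diffeomorphism sufficiently near $g_\tau$. By Lemma 3.3, the continuation of $\mu'$ is $r$-admissible. Taking $\varepsilon$ small and then $T$ large completes the proof. ∎

**Proof of Theorem 1.** By (G3), there is $\sigma>0$ such that every open set meeting $H$ is visited by an orbit $Q\subset H$ of index $i+k$, with simple spectrum and $S(Q)<-\sigma$. Put
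$$C_1=5k+1+h_{\rm top}(f)/\sigma.$$
Proposition 5.1 gives a rational $r$ and an $r$-admissible measure $\mu_0$ with $h(\mu_0)>2C_1S(\mu_0)$.

Let $\mathcal E$ be the family of $r$-admissible measures of $f$ with $h>5kS$. The sequences in Proposition 5.2 eventually lie in $\mathcal E$. So Lemma 4.1 applies, with $e=S$ and $C=1/\sigma$.

Let $\theta_n\le S(\mu_n)/\sigma$ be the weight used at step $n$. By taking late terms, we also ensure that
$$h(\mu_{n+1})\ge h(\mu_n)-C_1S(\mu_n),\qquad \gamma(\mu_{n+1})\ge(1-\theta_n)^2\gamma(\mu_n).$$
Since $\sum_nS(\mu_n)\le2S(\mu_0)$ and each $\theta_n<1$, both $\inf_nh(\mu_n)$ and $\inf_n\gamma(\mu_n)$ are positive.

The limit $\nu$ is ergodic and has support $H$. Its exponents are the limits of those of $\mu_n$. Hence $\chi_{i+1}(\nu),\dots,\chi_{i+k}(\nu)$ vanish, and $\chi_i(\nu)<0<\chi_{i+k+1}(\nu)$.

Choose a finite partition $\xi$ of diameter less than $r$ with $\nu(\partial\xi)=0$. The function $\mu\mapsto h(\mu,\xi)$ is upper semicontinuous at $\nu$. By (2),
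$$h(\nu)\ge h(\nu,\xi)\ge\limsup_n h(\mu_n,\xi)=\limsup_n h(\mu_n)>0.\qquad∎$$

## 6. Proof of Theorem 2

**Step 1: a covering property.** Identify the affine group $\mathcal G$ of $\mathbb R^k$ with the set of pairs $(c,B)$, acting by $y\mapsto By+c$. Using the Hilbert–Schmidt norm, define
$$\Psi(c,B)=|c|^2+\|B\|^2+\|B^{-1}\|^2.$$
This function is smooth, proper, and invariant under left multiplication by $O(k)$. Fix a regular value $v>2k$, and let $\mathcal K=\{\Psi\le v\}$.

Take a basis $X_1,\dots,X_{k^2+k}$ of the Lie algebra, and let $\mathcal H_\varepsilon$ be the set of elements $\exp(\pm\varepsilon X_j)$. For each small $\varepsilon>0$ there is $\delta>0$ such that
$$\text{for every }x\in\mathcal K\text{ there is }\phi\in\mathcal H_\varepsilon\text{ with }\Psi(\phi x)\le v-\delta.\tag{9}$$
Indeed, near $\{\Psi=v\}$ one of the directions $\pm X_j$ decreases $\Psi$ at a rate bounded away from zero. On the rest of $\mathcal K$, the function $\Psi$ is bounded away from $v$. Note that $\#\mathcal H_\varepsilon$ does not depend on $\varepsilon$.

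**Step 2: the diffeomorphism $g_0$.** Take $4(k^2+k)$ branches $F_w$ from Lemma 3.4, such that $F_w^s$ and $(F_w^u)^{-1}$ have Lipschitz constants at most $1/10$. Let $R_w$ and $N_w$ be their domains and times. Rescale the center coordinate so that $\Delta^c$ has radius $\sqrt v+1$.

Assign each element of $\mathcal H_\varepsilon$ to two branches, and change the center maps to $F_w^c=J\phi_w$. The branches were fixed before $\varepsilon$, so this perturbation is arbitrarily small. We may assume that the center linear parts and their inverses have operator norm at most $1.1$.

Approximate the result by a $C^\infty$ diffeomorphism $\tilde g$. Then precompose $\tilde g$ with a smooth diffeomorphism that is $C^1$-close to the identity, is supported near $\bigcup R_w$, and equals $\tilde g^{-N_w}F_w$ near each $R_w$. This gives a smooth $g_0$ with the same branches, and $\Delta$ remains attached.

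For the last assertion of the theorem, choose instead orientation-preserving split maps in a chart of $M$. Give them identity center maps, the same Lipschitz bounds, disjoint domains and disjoint images. By the disc theorem they extend to a compactly supported diffeomorphism of the chart, for which they are branches of time $1$. Then change the center maps as above.

Fix disjoint compact convex neighborhoods $R_w^+$ of the domains, on which $g_0^{N_w}=F_w$ and whose intermediate iterates avoid $\Delta$.

Fix $\alpha\in(0,1]$. For $g$ sufficiently $C^{1+\alpha}$-close to $g_0$, each map $G_w=g^{N_w}|_{R_w^+}$ is $\eta$-close to $F_w$ in $C^{1+\alpha}$, with $\eta$ as small as we wish. Let $G$ be the map equal to $G_w$ on each $R_w^+$. The constants below may depend on $g_0$ and $\alpha$, but not on $\eta$ or on the length of an orbit.

**Step 3: discs and center matrices.** A *$u$-disc* is the graph of a $1$-Lipschitz map $\Delta^u\to\Delta^s\times\Delta^c$. Let $\mathcal D$ be a $u$-disc on which $|z^c|\le\sqrt v$. By the usual graph transform,
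$$G_w(\mathcal D\cap R_w^+)\cap\{z^u\in\Delta^u\}$$
is again a $u$-disc, and $G_w^{-1}$ is $\frac12$-Lipschitz on it.

Start with a $u$-disc $\mathcal D_\varnothing$ on which $z^c=0$. In the attached case, choose it inside $W^u(P'_g)$. For a word $\omega=w_0\dots w_{n-1}$, let $\mathcal D_\omega$ be the disc obtained by the successive graph transforms, when these are defined. Let $Z_\omega\subset\mathcal D_\varnothing$ be its preimage. For $x\in Z_\omega$, write $x_j=G^jx$.

Transport the coordinate flag $\{z^s=z^c=0\}\subset\{z^s=0\}$ from $x$ to $x_j$ by the derivative. Call the result $V_j^u\subset V_j^{cu}$.

Each $DF_w$ fixes the coordinate flag. The derivative of its action at that flag has norm at most $1/8$ in graph coordinates. So all nearby matrices act as $\frac12$-contractions on a fixed neighborhood of the coordinate flag, and the transported flags stay $O(\eta)$-close to it.

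Identify $V_j^{cu}/V_j^u$ with $\mathbb R^k$ by taking the center coordinate on $V_j^{cu}\cap\{z^u=0\}$. Let $M_j(x)$ be the matrix induced by $DG(x_j)$ on these quotients. It is a smooth function of $DG(x_j)$ and the flag, and
$$M_j(x)=DF_{w_j}^c+O(\eta).$$
Put
$$B_j(x)=M_{j-1}(x)\cdots M_0(x),\qquad s_j(x)=(x_j^c,B_j(x))\in\mathcal G.$$

Call a word $\omega$ of length $n$ *good* if $\mathcal D_\omega$ is defined and $s_j(x)\in\mathcal K$ for all $x\in Z_\omega$ and $j\le n$. The empty word is good, because $\Psi(0,I)=2k$.

**Step 4: for small $\eta$, each good word has at least two good one-letter extensions.** Let $\omega$ be good of length $n$, and let $x,x'\in Z_\omega$. Backward contraction gives
$$|x_j-x'_j|=O(2^{-(n-j)})\qquad(j\le n).$$

The center coordinates agree at time $0$, and
$$|x_{j+1}^c-x_{j+1}'^c|\le1.1\,|x_j^c-x_j'^c|+O(\eta2^{-(n-j)}).$$
Summing gives $|x_n^c-x_n'^c|=O(\eta)$.

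Since each $DF_w$ is constant,
$$\|DG(x_j)-DG(x_j')\|=O(\eta2^{-\alpha(n-j)})\qquad(j<n).$$
The distances $d_j$ between the two transported flags therefore satisfy
$$d_0=0,\qquad d_{j+1}\le d_j/2+O(\eta2^{-\alpha(n-j)}).$$
So both $d_j$ and $\|M_j(x)-M_j(x')\|$ are $O(\eta2^{-\alpha(n-j)})$.

Now use the telescoping identity
$$B_n(x')-B_n(x)=\sum_{j<n}B_n(x')B_{j+1}(x')^{-1}\big(M_j(x')-M_j(x)\big)B_j(x).$$
Since $\omega$ is good, all the matrices $B_j$ here and their inverses have norm at most $\sqrt v$. The sum is thus $O(\eta)$. We conclude that
$$s_n(x)=s_n(x')+O(\eta),$$
uniformly in $n$.

Fix $x'\in Z_\omega$. By (9) and the $O(k)$-invariance of $\Psi$, at least two letters $w$ satisfy $\Psi(F_w^c\,s_n(x'))\le v-\delta$. For such $w$, the disc $\mathcal D_{\omega w}$ is defined, and every $x\in Z_{\omega w}$ satisfies
$$s_{n+1}(x)=F_w^c\,s_n(x)+O(\eta)=F_w^c\,s_n(x')+O(\eta).$$
This lies in $\mathcal K$ if $\eta$ is small enough, independently of $n$. So $\omega w$ is good.

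**Step 5: the invariant set.** Let $Z$ be the union of the sets $\bigcap_nZ_{w_0\dots w_{n-1}}$, over all infinite words whose prefixes are good. Put
$$Y=\overline{\bigcup_{j\ge0}G^jZ},\qquad K_0=\bigcap_{n\ge0}G^nY.$$

On the compact set $Y$, the map $G$ is the first return map to $\Delta$. It is continuous and injective, and $G(Y)\subset Y$. By Step 4, it has at least $2^n$ itineraries of length $n$ through the disjoint compact sets $R_w^+$. So its entropy on $Y$ is at least $\log2$. The same holds on $K_0$, which carries all its invariant measures.

Let $K$ be the $g$-orbit of $K_0$. It is compact and invariant, and
$$h_{\rm top}(g|_K)\ge\frac{\log2}{\max_wN_w}.$$
This proves 1.

The cone criterion gives a partially hyperbolic splitting on $K$, close to the coordinate splitting over $K_0$. Each $x\in K_0$ is a limit of points $G^{j_l}z_l$ with $z_l\in Z$ and $j_l\to\infty$. Their backward orbits converge termwise to that of $x$. By contraction on flags, their transported flags converge to $E^u(x)\subset E^c(x)\oplus E^u(x)$.

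So the action of $DG^n(x)$ on $(E^c\oplus E^u)/E^u$ is the limit of the matrices
$$B_{j_l+n}(z_l)\,B_{j_l}(z_l)^{-1}.$$
These matrices and their inverses have norm at most $v$. The projection $E^c\to(E^c\oplus E^u)/E^u$ is a continuous equivariant isomorphism over a compact set, and the return times are bounded. This proves 2.

In the attached case, $Z\subset W^u(P'_g)$. Every $u$-disc meets the attaching graph in $W^s(Q'_g)$, and $\operatorname{diam}Z_\omega\to0$ as the length of $\omega$ grows. Hence $Z\subset\overline{W^s(Q'_g)}$, and so
$$K\subset\overline{W^u(P'_g)}\cap\overline{W^s(Q'_g)}.$$
By (G2), both $P'_g$ and $Q'_g$ lie in the chain class of $P_g$. This proves 3. ∎

## 7. Proof of Theorem 3

Let $k=\dim F$, and let $i\ge0$ be the total dimension of the weaker bundles. Then $H$ has no domination of index $j$ for $i<j<i+k$. Also,
$$S(\mu)=\int\log|\det Df|_F|\,d\mu$$
is continuous and affine on the invariant measures of $H$.

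Let $\mathcal E$ be the family of periodic measures on $H$, and put
$$e(\mu)=\max_{1\le j\le k}|\chi_{i+j}(\mu)|.$$
This is positive by (G1).

**Claim.** Every $\mu\in\overline{\mathcal E}$ with $S(\mu)=0$ is a limit of measures $\mu^l\in\mathcal E$ with $e(\mu^l)\to0$.

To prove it, fix $\varepsilon>0$ and a periodic orbit $O\subset H$ with $\delta_O$ near $\mu$ and $|S(O)|<\varepsilon$. By (G3), there are arbitrarily dense orbits $O'$ related to $O$ with the same two properties.

Let $a_+$ be the sum of the positive exponents of $O'$ along $F$, and let $-a_-$ be the sum of the negative ones. Then $|a_+-a_-|<\varepsilon$. If one of $a_\pm$ is zero, then already $e(\delta_{O'})<\varepsilon$.

Otherwise, choose $0<t<\min(a_+,a_-)$ with $a_\pm-t<\varepsilon$. Multiply the positive exponents along $F$ by $(a_+-t)/a_+$, and the negative ones by $(a_--t)/a_-$. This preserves their order, signs and total, and does not decrease any partial sum. All the new exponents have modulus less than $\varepsilon$.

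By (BB) and (Go), they are realized by a perturbation that keeps $O'$ homoclinically related to $O$. The perturbation is arbitrarily small when $O'$ is sufficiently dense. By (B), $f$ itself has a periodic orbit related to $O$ whose measure is near $\mu$ and has $e<\varepsilon$. This proves the claim.

By the hypothesis and (G3), there is $\sigma>0$ with the following property. Every open set $V$ meeting $H$ is visited by periodic orbits $O^\pm\subset H$ with $\pm S(O^\pm)>\sigma$.

Given $\mu\in\mathcal E$ and such a set $V$, put
$$\theta=\frac{ke(\mu)}{ke(\mu)+\sigma}\le\frac{k}{\sigma}e(\mu).$$
Since $|S(\mu)|\le ke(\mu)$, some convex combination $\kappa$ of $\delta_{O^+}$ and $\delta_{O^-}$ satisfies
$$(1-\theta)S(\mu)+\theta S(\kappa)=0.$$
Both orbits visit $V$, so $\kappa(V)>0$.

By (G4), $(1-\theta)\mu+\theta\kappa\in\overline{\mathcal E}$. The claim now verifies the hypothesis of Lemma 4.1. The resulting ergodic measure has support $H$, and its exponents along $F$ vanish because $e(\mu_n)\to0$. ∎
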